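# Non-archimedean Lebesgue integration by sequences of real integrals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaiser constructed a Lebesgue measure and integral for semialgebraic sets and functions over every real closed field that contains ℝ and has archimedean value group. We give a short proof of his theorem. We realize Hahn series as sequences of real numbers, so that the non-archimedean integral becomes a sequence of ordinary integrals. The proof uses neither logarithmic-exponential series nor the model theory of the exponential function. It does not quote the integration theorems of Comte–Lion–Rolin and Cluckers–Miller.

## 1. The theorem

*Subanalytic* means globally subanalytic, that is, definable in the real field with restricted analytic functions, $\mathbb R_{\rm an}$.

Let $R\supsetneq\mathbb R$ be a real closed field whose natural valuation $v$ has archimedean value group $\Gamma$. We make three choices:

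- an ordered embedding $\Gamma\subset\mathbb R$, which is unique up to a positive factor;
- a section $s$, that is, a homomorphism $\Gamma\to R_{>0}$ with $v\circ s=\mathrm{id}$;
- an $\mathbb R$-algebra embedding $\sigma$ of $R$ in the Hahn field $H=\mathbb R((t^\Gamma))$ with $\sigma(s(\gamma))=t^\gamma$.

We identify $R$ with its image. Taylor expansion makes $H$ an elementary extension of $\mathbb R_{\rm an}$, so subanalytic sets and functions extend to $H$. For $E\subset H$, let $\langle E\rangle$ be the field of values of subanalytic functions at tuples from $E$. Put $K=\langle R\rangle$.

Order $H[X]$ so that $X$ exceeds every real number but is less than every positive infinite element of $H$. Thus a nonzero $\sum a_jX^j$ has the sign of $a_k$, where $k$ is the largest index minimizing $v(a_k)$. Every positive element of $K[X]$ lies between two positive elements of $K$. Limits refer to the order topology.

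For $a\in H_{>0}$, write $a=t^\gamma u$ with $1/M<u<M$ for some real $M$, and set
$$\log a=-\gamma X+\log u .$$
This makes sense because $\log|_{[1/M,M]}$ is subanalytic. It defines a homomorphism that maps $K_{>0}$ into $K+\mathbb RX$.

*Definable* means definable in $K$, with parameters, in the language of $\mathbb R_{\rm an}$. A function $K^n\to K[X]$ is *constructible* if it is a polynomial in definable functions and logarithms of positive definable functions. Functions on definable subsets are extended by zero.

We identify semialgebraic sets and functions over $R$ with their extensions to $K$. By Tarski's theorem, hypotheses such as continuity and domination mean the same over both fields. Limits over $K$ restrict to limits over $R$. So the following theorem contains the semialgebraic theory over $R$.

**Theorem (Kaiser [K1]).** *There are measures $\lambda_n$ on the definable subsets of $K^n$, with values in $K[X]_{\ge0}\cup\{\infty\}$, and a $K[X]$-linear integral with values in $K[X]$, defined on a module of "integrable" constructible functions, with the following properties.*

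**(a) Elementary properties.** *The measures are finitely additive, monotone, translation invariant and multiplicative on products. Boxes have their usual volume, and sets defined over $\mathbb R$ have their Lebesgue measure. A set has positive measure exactly when it has nonempty interior. On definable functions the integral is monotone. A definable $f$ is integrable exactly when the subgraphs of $f_+$ and $f_-$ have finite measure, and $\int f$ is then the difference of these measures.*

**(b) Transformation formula.** *Let $\varphi:U\to V$ be a definable $C^1$-diffeomorphism of open sets and let $f$ be constructible on $V$. Then $f$ is integrable if and only if $(f\circ\varphi)|\det D\varphi|$ is, and their integrals agree.*

**(c) Dominated convergence.** *Let $(f_u)_{u\in K}$ be a definable family with $|f_u|\le|h|$ for all large $u$, where $h$ is definable and integrable. Then $f_\infty=\lim_{u\to\infty}f_u$ is integrable and $\int f_u\to\int f_\infty$.*

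**(d) Fundamental theorem of calculus.** *Let $f$ be continuous and definable on an open interval containing $b$. Then $x\mapsto\int_b^xf$ is a constructible antiderivative of $f$. Any two constructible antiderivatives differ by a constant.*

**(e) Fubini.** *Let $f$ be constructible and integrable on $K^m\times K^n$. There is a constructible $g$ with $g(x)=\int f(x,\cdot)$ whenever $f(x,\cdot)$ is integrable. Every constructible $g$ with this property, even if only for $x\in R^m$, is integrable and satisfies $\int g=\int f$.*

**(f) Range.** *The integrals of definable functions on $K^n$ are exactly the polynomials of degree $\le n$. The finite values of $\lambda_n$ are exactly the nonnegative polynomials of degree $<n$. All these values are attained by semialgebraic data over $K$. If $R$ can be expanded to an elementary extension of $\mathbb R_{\rm an}$, then $K=R$. This applies to the fields of formal and of convergent Puiseux series.*

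**(g) Canonicity.** *Up to an order-preserving ring automorphism of $H[X]$, the semialgebraic measure and integral over $R$ depend only on the section. They are independent of the section, in the same sense, if and only if $\Gamma\cong\mathbb Q$.*

### Previous proofs and what is new

The proofs I know are Kaiser's original one [K1] and that of his extension [K2] to elementary extensions of $\mathbb R_{\rm an}$ with value group of finite archimedean rank. That extension is not treated here. Both proofs have three main components, and each is removed or replaced below.

1. They quote the theorems of Comte–Lion–Rolin [CLR] and Cluckers–Miller [CM1, CM2] on parametric integrals and loci of integrability. Section 3 proves the part we need from the subanalytic preparation theorem, which those papers also use. We do not need the difficult part, the control of integrability loci of constructible functions. In Fubini's theorem it is replaced by the fact that a countable union of null sets is null.

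2. They embed the field in a field of logarithmic-exponential series, and use that this is a model of the o-minimal theory of $\mathbb R_{\rm an,exp}$. We use sequences of real numbers (Lemma 4).

3. They lift constructible functions to that larger field. In [K1, §4] this takes preparation theorems over both fields, a quasianalyticity theorem, and comparisons of limits and derivatives. We use the ordinary identity theorem (Lemma 5) and the rate of convergence in Lemma 1.

The new contribution is this proof. It covers every $R$ at once, whereas [K1] writes out (b)–(e) for Puiseux series.

Several ingredients are borrowed. The statements in Section 3 are known [LR2, CLR, CM1, CM2], and the strategy of preparing a function and integrating term by term is due to Lion and Rolin. The diagonal argument in Lemma 4 goes back to du Bois-Reymond and Hausdorff; see [ADH] for Hardy field analogues. Viewing non-archimedean integrals through families of ordinary ones is familiar from nonstandard analysis and from [DHL]. Lemma 6 and the proof of (g) condense Kaiser's arguments.

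## 2. What is assumed

Besides classical analysis and the basics of o-minimality, we use three results. None of them concerns integration.

**(A) Model theory** [DD, DMM, DM]. The structure $\mathbb R_{\rm an}$ is o-minimal and model complete, and it has analytic cell decomposition. Every subfield of $H$ that contains $\mathbb R$ and is closed under restricted analytic functions and roots of positive elements is a model of its theory. Such a subfield is therefore an elementary substructure of $H$. Examples are $\langle E\rangle$, the fields $\mathbb R((t^\Delta))$ for divisible $\Delta\subset\Gamma$, and the two Puiseux fields when $\Gamma=\mathbb Q$.

**(B) Preparation** ([LR1], in the form given in [CM1, §2]). A *band* is a set
$$\{(y,x)\in B\times\mathbb R:\alpha(y)<x<\beta(y)\},$$
where $B\subset\mathbb R^m$ and $\alpha<\beta$ are subanalytic. We allow $\alpha=-\infty$ and $\beta=+\infty$. Given finitely many subanalytic functions $f_i(y,x)$, there is a finite partition of $\mathbb R^{m+1}$ into bands and graphs of subanalytic functions of $y$ such that, on each band $C$,
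$$f_i=a_i(y)\,z^{r_i}\,U_i(\phi),\qquad z=\pm(x-\theta(y))>0,\qquad \phi=\big(b_j(y)z^{p_j}\big)_{j\le l}.$$
Here $a_i,b_j,\theta$ are subanalytic and $r_i,p_j$ are rational. The map $\phi$ is bounded on $C$, and $U_i$ is analytic and positive near $\overline{\phi(C)}$. If the fibres of $C$ are unbounded, then $\theta=0$.

**(C) Kaplansky's theorem** [Kap]. For each section, an embedding $\sigma$ as in Section 1 exists. If $\sigma,\sigma'$ are two such embeddings, possibly for different sections, there is a valuation-preserving automorphism $\Phi$ of $H$ with $\Phi\sigma=\sigma'$. This is the uniqueness of maximal immediate extensions in residue characteristic zero.

## 3. Real limits and integrals

Let $\mathcal C_d$ consist of the finite sums of real functions $g\log h_1\cdots\log h_k$, where $k\le d$ and $g$ and $h_i>0$ are subanalytic. Members of $\bigcup_d\mathcal C_d$ are *real constructible functions*. Each $\mathcal C_d$ is closed under subanalytic substitutions and under gluing along finite subanalytic partitions. Since $|\log h|\le h+1/h$, each member is bounded in absolute value by a subanalytic function.

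Given $F(y,x)\in\mathcal C_d$ with $x\in\mathbb R$, apply (B) to all the functions $g,h_i$ in an expression for $F$, and expand the logarithms. On each band $C$, the function $F$ becomes a finite sum of terms
$$c(y)\,z^r\,U(\phi)\log^kz,\qquad c\in\mathcal C_{d-k},\quad U\text{ analytic near }\overline{\phi(C)}.\tag{1}$$

**Lemma 1.** *Let $F(y,x)\in\mathcal C_d$, with $x\in\mathbb R$. There are $L\in\mathcal C_d$, a real constructible $N$, a subanalytic $\rho\ge1$ and a rational $\varepsilon>0$ with the following property. The function $F(y,\cdot)$ has a finite limit at $+\infty$ if and only if $N(y)=0$, and in that case*
$$|F(y,x)-L(y)|\le x^{-\varepsilon}\qquad\text{for }x>\rho(y).$$

*Proof.* The bases of the bands with $\beta=+\infty$ partition the parameter space, so it suffices to treat one such band. There $z=x$. Since $\phi$ is bounded, $b_j=0$ whenever $p_j>0$.

Let $p$ be a common denominator of all the exponents. For fixed $y$, each $U(\phi)$ in (1) is an analytic function of $x^{-1/p}$ at $0$. Hence
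$$x^rU(\phi)=\sum_{0\le i\le rp}g_i(y)x^{i/p}+e(y,x),\qquad e(y,x)=O_y(x^{-1/p}).$$
The $g_i$ are defined by successive limits, so they and $e$ are subanalytic. Summing over the terms (1) gives
$$F=\sum_{i,k\ge0}c_{ik}(y)\,x^{i/p}\log^kx+\text{error},\qquad c_{ik}\in\mathcal C_d,$$
where the sum is finite.

Put $\varepsilon=1/(3p)$. For each term (1), choose a subanalytic $\tilde c$ with $|c(y)|\log^kx\le\tilde c(y)x^\varepsilon$ for $x\ge1$. The error is then at most the subanalytic function $\sum\tilde c\,|e|\,x^\varepsilon$, which is $O_y(x^{-2\varepsilon})$. This bound is at most $x^{-\varepsilon}$ beyond some threshold $\rho(y)\ge\max(1,\alpha(y))$. The least such threshold is first-order definable, hence subanalytic.

A nontrivial real linear combination of the functions $x^{i/p}\log^kx$ with $(i,k)\ne(0,0)$ is unbounded at $+\infty$. So we may take $L=c_{00}$ and $N=\sum_{(i,k)\ne(0,0)}c_{ik}^2$. ∎

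**Lemma 2.** *Let $F(y,x)\in\mathcal C_d$, with $x\in\mathbb R^n$. There is $I_F\in\mathcal C_{d+n}$ such that $I_F(y)=\int F(y,x)\,dx$ whenever $F(y,\cdot)$ is integrable.*

*Proof.* Let $n=1$. We first find primitives of the terms $z^{r-1}U(\phi)\log^kz$. The operator
$$D=r+\sum_jp_jw_j\frac{\partial}{\partial w_j}$$
satisfies $\partial_z\big(z^rV(\phi)\big)=z^{r-1}(DV)(\phi)$.

We claim that every analytic germ $U$ at a point $\xi\in\mathbb R^l$ can be written as $U=DV+W$, with $V,W$ analytic and $DW=0$.

- If some $p_j\xi_j\ne0$, the vector field $D-r$ does not vanish at $\xi$. In analytic coordinates that straighten it, $DV=U$ is a linear ordinary differential equation. Solve it and take $W=0$.
- Otherwise, each monomial $(w-\xi)^\mu$ is an eigenvector of $D$ with eigenvalue $r+\sum p_j\mu_j$. These rationals have bounded denominators, so the nonzero ones are bounded away from $0$. Put the Taylor terms of $U$ with eigenvalue $0$ into $W$. Divide the others by their eigenvalues to obtain $V$. Both series converge.

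With these $V$ and $W$,
$$\partial_z\Big(z^rV(\phi)\log^kz+z^rW(\phi)\frac{\log^{k+1}z}{k+1}\Big)=z^{r-1}U(\phi)\log^kz+k\,z^{r-1}V(\phi)\log^{k-1}z .$$
By induction on $k$, our term has a primitive in $\mathcal C_{k+1}$ on the set where $\phi$ lies in a small box about $\xi$. Finitely many such boxes cover the compact set $\overline{\phi(C)}$. After refining the partition, $F$ therefore has an $x$-primitive $G\in\mathcal C_{d+1}$ on each band.

If $F(y,\cdot)$ is integrable, its integral over the fibre of the band is
$$\lim_{u\to\infty}\big[G(y,\beta(y)-1/u)-G(y,\alpha(y)+1/u)\big],$$
where the argument $\pm u$ is used at an infinite endpoint. By Lemma 1, this limit is given by a function in $\mathcal C_{d+1}$. Sum over the bands.

For $n>1$, apply the case $n=1$ to the last variable, obtaining $F_1\in\mathcal C_{d+1}$. If $F(y,\cdot)$ is integrable, Fubini's theorem shows that $F_1(y,\cdot)$ equals the inner integral almost everywhere. It is therefore integrable, with the same integral. Induct on $n$. ∎

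**Corollary 3.** *If $F$ is subanalytic, there is a real constructible $N_F$ such that $F(y,\cdot)$ is integrable if and only if $N_F(y)=0$.*

*Proof.* By Lemma 2, $\int_{[-u,u]^n}\min(|F(y,x)|,u)\,dx$ is constructible in $(y,u)$. It has a finite limit as $u\to\infty$ exactly when $F(y,\cdot)$ is integrable. Apply Lemma 1. ∎

## 4. Series as sequences

*Eventually* means for all large integers $\nu$. We identify sequences that eventually agree.

**Lemma 4.** *One can assign to each $a\in H$ a real sequence $(a_\nu)$ so that $(t^\gamma)_\nu=\nu^{-\gamma}$ and, for every subanalytic $S\subset\mathbb R^m$ and every $a\in H^m$,*
$$a\in S(H)\ \Longrightarrow\ a_\nu\in S\text{ eventually}.\tag{2}$$

*Proof.* Call an assignment on $E\subset H$ *good* if (2) holds for tuples from $E$. Good assignments can be extended in two ways.

(i) A good assignment on $E$ extends to $\langle E\rangle$ by $g(a)_\nu=g(a_\nu)$. That this is well defined and good follows directly from (2).

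(ii) Let $E=\langle E\rangle$ and $b\notin E$. Suppose the sequence $(b_\nu)$ *fills the cut* of $b$, meaning that for each $e\in E$ the difference $b_\nu-e_\nu$ eventually has the sign of $b-e$. Then the extension to $E\cup\{b\}$ is good. To see this, let $(a,b)\in S(H)$ with $a$ a tuple from $E$, and decompose $S$ into graphs and bands. Since $b\notin E$, the point lies in a band, so $a\in B(H)$ and $\alpha(a)<b<\beta(a)$. These relations eventually hold for $(a_\nu,b_\nu)$.

Now consider a divisible subgroup $\Delta\subset\Gamma$, a set $E$ with $t^\Delta\subset E\subset\mathbb R((t^\Delta))$, and a good assignment on $E$ with $(t^\delta)_\nu=\nu^{-\delta}$ for $\delta\in\Delta$. An example is $\Delta=0$ and $E=\mathbb R$, with constant sequences. By Zorn's lemma, take a maximal such triple. By (i) and (A), $E=\langle E\rangle$. If $e\in E$ has leading term $ct^\delta$, then $|e/t^\delta-c|<\eta$ for every real $\eta>0$. So (2) gives
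$$e_\nu\sim c\,\nu^{-\delta}.\tag{3}$$

Suppose there is $b\in\mathbb R((t^\Delta))\setminus E$. The set of real numbers $\{v(b-e):e\in E\}$ has no maximum, because we can add to $e$ the leading term of $b-e$. Choose $e^{(k)}\in E$ so that $\gamma_k=v(b-e^{(k)})$ is strictly increasing and cofinal in this set. Let $J^k$ be the open interval with centre $e^{(k+1)}$ and radius $t^{\gamma_k}$. Every $J^k$ contains $b$, and every $e\in E$ lies outside some $J^k$.

The endpoints of $J^k$ lie in $E$, so they determine real intervals $J^k_\nu$. By (2), for each $k$ the intersection $J^1_\nu\cap\dots\cap J^k_\nu$ is eventually nonempty. We can therefore choose
$$b_\nu\in J^1_\nu\cap\dots\cap J^{k(\nu)}_\nu,$$
with $k(\nu)\to\infty$ sufficiently slowly. This sequence fills the cut of $b$, contradicting maximality. Hence $E=\mathbb R((t^\Delta))$.

Finally, suppose there is $\gamma\in\Gamma\setminus\Delta$. By (3), the sequence $\nu^{-\gamma}$ fills the cut of $t^\gamma$. Then (ii) and (i) give a larger triple, with group $\Delta+\mathbb Q\gamma$. So $\Delta=\Gamma$ and $E=H$. ∎

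Fix such an assignment. It is a ring homomorphism, and we extend it to $H[X]$ by $X_\nu=\log\nu$. By (3) and the definition of the order,
$$P_\nu\text{ eventually has the sign of }P,\qquad\text{for every }P\in H[X].\tag{4}$$
So equalities and inequalities in $H[X]$ can be checked on sequences.

For $a=t^\gamma u>0$ as in Section 1, we have $(\log a)_\nu=-\gamma\log\nu+\log u_\nu=\log a_\nu$. Evaluating an expression for $F\in\mathcal C_d$ at a tuple $a$ from $K$ therefore gives an element $F(a)\in K[X]$, of degree at most $d$, with
$$F(a)_\nu=F(a_\nu).\tag{5}$$
By (4), it does not depend on the expression.

Every definable set $A$ is the fibre of a subanalytic set over some tuple $a$ from $K$. Let $A_\nu$ be the real fibre over $a_\nu$. Likewise, every constructible function has a *presentation* $f=F(a,\cdot)$ with $F$ real constructible, and $F$ can be taken subanalytic if $f$ is definable. Put $f_\nu=F(a_\nu,\cdot)$.

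A first-order statement about finitely many definable sets and functions is a subanalytic condition on their parameters. By (2), if it holds in $K$, then it eventually holds for the real objects $A_\nu,f_\nu$. We call this *transfer*.

**Lemma 5.** *If a constructible function $f=F(a,\cdot)$ vanishes on a dense subset of $K^n$, then eventually $f_\nu=0$ almost everywhere.*

*Proof.* Take a cell decomposition on whose cells all the subanalytic functions in an expression for $F$ are analytic. Its fibres $C$ over $a$ partition $K^n$. It suffices to treat an open $C$, since for the others $C_\nu$ is eventually null.

Write $f$ correspondingly as a polynomial in definable functions and logarithms $\log h_i$. Choose $b\in C$ and an open box $B\subset C$ about $b$ on which $\frac12<h_i/h_i(b)<2$ for all $i$. Substitute
$$\log h_i=\log h_i(b)+\log\big(h_i/h_i(b)\big).$$
The first summand is a constant in $K[X]$, and the second is definable on $B$. Making the same substitution in $f_\nu$, we obtain continuous definable functions $u_j$ such that
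$$f=\sum_ju_jX^j\ \text{ on }B,\qquad f_\nu=\sum_j(u_j)_\nu\log^j\nu\ \text{ on }B_\nu\text{ eventually}.$$
The $u_j$ vanish on a dense subset of $B$, hence on $B$. By transfer, eventually $f_\nu=0$ on $B_\nu$. Since $f_\nu$ is analytic on the connected open set $C_\nu$, it vanishes on all of $C_\nu$. ∎

We need one more observation.

**Lemma 6.** *An $\mathbb R$-algebra embedding $\Phi:M\to H$, where $M$ is an elementary extension of $\mathbb R_{\rm an}$, commutes with all subanalytic functions. Also, $R$ is dense in $K$.*

*Proof.* The map $\Phi$ preserves order, since positive elements are squares. Let $g$ be restricted analytic, let $a\in[-1,1]^n$ in $M$, and let $c$ be the real point infinitely close to $a$. The Taylor polynomials $T_k$ of $g$ at $c$ satisfy
$$|g(x)-T_k(x)|\le C_k|x-c|^k$$
on the cube, with real $C_k$. These inequalities also hold in $M$ and $H$. Since $\Gamma$ is archimedean, $C_k|\Phi a-c|^k\to0$ in $H$. So $\Phi(g(a))$ and $g(\Phi a)$ both equal $\lim_kT_k(\Phi a)$. By model completeness, $\Phi$ is elementary.

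The closure of $R$ in $H$ is a subfield closed under roots of positive elements. By the same convergence, it is closed under restricted analytic functions. By (A), it contains $K$. ∎

## 5. Proof of the theorem

Call a constructible function $f=F(a,\cdot)$ *integrable* if $f_\nu$ is eventually Lebesgue integrable. In that case set $\int f=I_F(a)\in K[X]$. By (5),
$$\boxed{\ \Big(\int f\Big)_\nu=\int_{\mathbb R^n}f_\nu\quad\text{eventually}.\ }\tag{6}$$
Lemma 5, applied to the difference of two presentations, shows that integrability and the right side of (6) depend only on $f$. By (4), so does $\int f$.

For definable $f$, Corollary 3 with (4) and (5) shows that $f$ is integrable exactly when $N_F(a)=0$. If it is not, then $\int|f_\nu|=\infty$ eventually. Put $\lambda_n(A)=\int\mathbf 1_A$ when $\mathbf 1_A$ is integrable, and $\lambda_n(A)=\infty$ otherwise. In both cases $\lambda_n(A)$ is represented by the sequence of Lebesgue measures of the sets $A_\nu$.

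**Linearity, (a) and (b).** By transfer, the hypotheses eventually hold for the real objects $A_\nu,f_\nu,\varphi_\nu$. The conclusions for these objects are classical. Apply (6) and (4).

**(c)** By o-minimality, the pointwise limit $f_\infty$ exists and is definable. Domination and pointwise convergence transfer. In particular $f_\infty$ is integrable, and so is $f_u$ for large $u$.

Write $f_u=F(a,u,\cdot)$. For each large $\nu$, the classical theorem gives $I_F(a_\nu,w)\to\int(f_\infty)_\nu$ as $w\to\infty$ in $\mathbb R$. Lemma 1, applied to $I_F$, gives
$$\Big|I_F(a_\nu,w)-\int(f_\infty)_\nu\Big|\le w^{-\varepsilon}\qquad\text{for real }w>\rho(a_\nu).$$
For large $u\in K$ we have $u>\rho(a)$, so we may substitute $w=u_\nu$. By (4), $\big|\int f_u-\int f_\infty\big|\le u^{-\varepsilon}$, which tends to $0$.

**(d)** The $f_\nu$ are eventually continuous, so $G(x)=\int_b^xf$ exists. It is constructible by Lemma 2, with $x$ as an extra parameter. Let $\eta\in K_{>0}$. For small $h$ we have $|f-f(x)|\le\eta$ between $x$ and $x+h$, so monotonicity gives
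$$|G(x+h)-G(x)-hf(x)|\le\eta|h|.$$
Thus $G'=f$.

Now let $Q$ be constructible with $Q'=0$. After removing finitely many points, the definable functions in an expression for $Q$ are $C^1$ on each remaining interval $J$. The product and chain rules apply. Also $\log'x=1/x$, because $\log(x+h)-\log x=\log(1+h/x)$ is definable for small $h$. Formal differentiation therefore gives a presentation of $Q'$ on $J$ whose $\nu$-th term is $(Q_\nu)'$.

By Lemma 5, eventually this continuous derivative vanishes on $J_\nu$, so $Q_\nu$ is constant there. By (4) and (5), $Q$ is constant on $J$. Since $Q$ is continuous at the removed points, it is constant throughout.

**(e)** Write $f=F(a,\cdot,\cdot)$ and put $g_0=I_F(a,\cdot)$, integrating the last $n$ variables. By definition, $g_0(x)=\int f(x,\cdot)$ whenever $f(x,\cdot)$ is integrable. The classical Fubini theorem and (6) show that $g_0$ is integrable and $\int g_0=\int f$.

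We claim that the points $x\in R^m$ for which $f(x,\cdot)$ is integrable are dense in $K^m$. For large $\nu$, the set $Z_\nu$ of real $x$ for which $f_\nu(x,\cdot)$ is not integrable is null. Given $b\in R^m$ and $\eta\in R_{>0}$, choose a real point $c\in[0,1]^m$ outside the countably many null sets $(Z_\nu-b_\nu)/\eta_\nu$. Then $x=b+\eta c$ satisfies $x_\nu\notin Z_\nu$ eventually, so $f(x,\cdot)$ is integrable. As $R$ is dense in $K$, the claim follows.

For any $g$ as in (e), the difference $g-g_0$ thus vanishes on a dense set. By Lemma 5, it is integrable with integral $0$.

**(f)** For definable $f$ we have $I_F\in\mathcal C_n$, so $\deg\int f\le n$. Let $A\subset K^n$ have finite measure. For $x\in K^{n-1}$, let $\ell(x)$ be the total length of the intervals in the fibre $A_x$, or $0$ if that fibre is unbounded. By cell decomposition, $\ell$ is definable. The classical Fubini theorem and (6) give $\lambda_n(A)=\int\ell$, which has degree $<n$.

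Conversely, let $P=\sum_{j=0}^na_jX^j\in K[X]$. For $\delta\in\Gamma$ with $0<\delta<1$, consider the semialgebraic function
$$f(x)=\sum_{j=0}^na_j\,(1-t^\delta)^{j-n}\prod_{i=1}^j\frac1{\delta x_i}\qquad\text{on }[t^\delta,1]^n .$$
Since $\int_{t^\delta}^1dx/(\delta x)=X$, we have $\int f=P$.

Suppose $P>0$, and let $k$ be the index that determines its sign. Each factor $1/(\delta x_i)$ lies between $1/\delta$ and $t^{-\delta}/\delta$. Consider the absolute value of the ratio of the $j$-th term of $f$ to the $k$-th.

- For $j<k$ it is at most $2\delta|a_j/a_k|$, and $|a_j/a_k|$ is bounded by a real number.
- For $j>k$ it is infinitesimal once $n\delta<v(a_j/a_k)$, and this valuation is positive.

The divisible group $\Gamma$ contains arbitrarily small positive $\delta$, so we can make $f$ positive on the cube. Its subgraph in $K^{n+1}$ then has measure $P$.

The assertions about $K=R$ follow from (A) and Lemma 6, applied to $\sigma$.

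**(g)** A semialgebraic function over $R$ has the form $F(a,\cdot)$, with $F$ real semialgebraic and $a$ a tuple from $R$. For the embedding $\sigma$, it is integrable exactly when $N_F(\sigma a)=0$, and its integral is $I_F(\sigma a)$. These expressions do not involve the sequences of Lemma 4.

To compare two sets of choices, it therefore suffices to find an ordered automorphism of $H[X]$ that takes $\sigma$ to $\sigma'$, commutes with subanalytic functions on $H$, and carries one logarithm to the other. Multiplying the embedding $\Gamma\subset\mathbb R$ by $r>0$ is handled by $X\mapsto rX$. So we fix that embedding.

Take $\Phi$ from (C). It fixes $\mathbb R$, so by Lemma 6 it commutes with subanalytic functions. The map
$$\kappa(\gamma)=\log\big(\Phi(t^\gamma)/t^\gamma\big)$$
is additive and takes values in the valuation ring of $H$. If the two sections agree, then $\kappa=0$. If $\Gamma\cong\mathbb Q$, then $\kappa$ is linear. In either case $\kappa(\gamma)=c\gamma$ for some $c$ in the valuation ring. Extend $\Phi$ by $\Phi(X)=X-c$, which preserves the order. For $a=t^\gamma u>0$ with $v(u)=0$,
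$$\Phi(\log a)=-\gamma X+\kappa(\gamma)+\log\Phi(u)=\log\Phi(a),$$
as required.

If $\Gamma\not\cong\mathbb Q$, choose $\mathbb Q$-independent positive $\gamma,\delta\in\Gamma$. Choose a $\mathbb Q$-linear map $\chi:\Gamma\to\mathbb Q$ with $\chi(\gamma)=0$ and $\chi(\delta)=1$. Then $s'=2^\chi s$ is another section. Consider the region under $\delta/x$ over $[1,s(-\gamma)]$ and the region under $\gamma/x$ over $[1,s(-\delta)]$. For the section $s$, both have area $\gamma\delta X$. For $s'$, their areas are $\gamma\delta X$ and $\gamma\delta X+\gamma\log2$. No automorphism carries one measure to the other. ∎

**Remark (agreement with Kaiser's construction).** Kaiser defines the integral of $F(a,\cdot)$ by evaluating at $a$ a real constructible function that gives the real parametric integral. His integrability condition amounts to the vanishing at $a$ of a real constructible function whose zero set is the real locus of integrability. His logarithm restricts to ours on $H$. By (4) and (5), both definitions agree with ours. We have thus obtained the same measure, the same integrable functions and the same integral.
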